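\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,mathtools,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vr}{\mathrm{r}}
\newcommand{\vs}{\mathrm{s}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Uniform generating function asymptotics\\ and optimal rigidity of the tacnode process}
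\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the joint moment generating function of the counting function $N(x)$ of the tacnode process. We first show that it factorizes asymptotically into two Airy kernel determinants. We then obtain large gap asymptotics that are uniform in the number and positions of the discontinuities, which may merge, and that allow complex exponents. As an application, we prove that the maximal deviation of $N$ from its asymptotic mean on $[0,r]$ equals $\frac{3\sqrt2}{2\pi}\log r-\frac{3\sqrt2}{4\pi}\log\log r$ up to a tight error. We also find the order of its right tail and an integral test for the almost sure fluctuations. This answers a question of Xu on the optimality of the known rigidity bound. The corresponding results are proved for the Airy process as well.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

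\section{Introduction}
When two groups of non-intersecting Brownian bridges fill regions that just touch, the particles near the point of contact are described by a determinantal point process called the \emph{tacnode process}. Its kernel was found in terms of Airy resolvents in \cite{AFV,Joh,FV} and in terms of a $4\times4$ Riemann--Hilbert (RH) problem in \cite{DKZ}. The two descriptions were identified in \cite{Del}. The kernel depends on parameters $\vr_1,\vr_2>0$ and $\vs_1,\vs_2,\tau\in\R$, which we keep fixed.

Let $N(x)$ be the number of particles in $(-x,x)$, and let
\[
F(\vec x,\vec u)=\E\exp\Big(\sum_{j=1}^m u_jN(x_j)\Big),\qquad 0<x_1<\dots<x_m .
\]
Extending the case $m=1$ treated by Yao and Zhang \cite{YZ}, Xu \cite{Xu} proved that $\log F=\mathcal F+\Boh(r^{-1/2})$ when $m$ is fixed, $\vec u$ is real, and $\vec x$ is a fixed vector multiplied by $r\to+\infty$. Here
\begin{equation}\label{eq:calF}
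\mathcal F(\vec x,\vec u)=\sum_{j}\Big(u_j\mu(x_j)+\frac{u_j^2}{2}\sigma(x_j)^2+2\log\mathcal G(u_j)\Big)+\sum_{j<k}u_ju_k\Sigma(x_j,x_k),
\end{equation}
where $\mathcal G(u)=G(1+\frac{u}{2\pi\ii})G(1-\frac u{2\pi\ii})$ with Barnes' $G$-function, and
\[
\mu(x)=\frac{2(\vr_1+\vr_2)}{3\pi}x^{\frac32}-\frac{2(\vs_1+\vs_2)}{\pi}x^{\frac12},\quad
\sigma(x)^2=\frac{\log(64\vr_1\vr_2x^3)}{2\pi^2},\quad
\Sigma(x,y)=\frac1{\pi^2}\log\frac{\sqrt x+\sqrt y}{|\sqrt x-\sqrt y|}.
\]

\medskip\noindent{\bf Uniform large gap asymptotics.}
The above result needs the $x_j$ to be comparable in size and macroscopically separated. So does its Airy analogue \cite{CC20}. We show that \eqref{eq:calF} stays valid as soon as the number of mean spacings between consecutive $x_j$ tends to infinity. Without any separation, a regularized formula holds up to a bounded error. Both statements are uniform in $m$ and allow complex $u_j$.

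For Toeplitz determinants, merging singularities were analysed by Claeys and Krasovsky \cite{CK}, and Fahs \cite{Fahs} obtained a bounded error for any fixed number of them. Hankel determinants are treated in \cite{CFLW}. Our proof uses no local parametrices. It rests on a comparison with two Airy processes and on an approximate Wiener--Hopf inversion in the spirit of Widom \cite{Wid}; see \cite{BW} for Airy determinants with smooth symbols. A degeneration of the tacnode process to two Airy processes is known in a different regime, where the parameters of the kernel diverge \cite{BC,Gir}.

\medskip\noindent{\bf Optimal rigidity.}
From a general theorem of Charlier and Claeys \cite{CC21} one gets $\limsup|N(x)-\mu(x)|/\log x\le\frac{3\sqrt2}{2\pi}$ almost surely; see \cite{YZ}. Whether this constant is optimal is left open in \cite{Xu}. The same question for the Airy process is raised in \cite{CC21}. We show that both constants are optimal, and we determine the maximum up to a tight error.

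The form of the answer is the one predicted by Fyodorov, Hiary and Keating \cite{FHK} for log-correlated fields. The leading order is known for the CUE \cite{ABB}, the sine-$\beta$ process \cite{HP} and Hermitian ensembles \cite{CFLW,BLZ}. For circular $\beta$-ensembles, tightness \cite{CMN} and the limit law \cite{PZ} have been proved using independent Verblunsky coefficients. Almost sure $\log\log$ fluctuations of the kind found below go back to Hu and Shi \cite{HS} for branching random walks.

We follow Bramson's barrier method \cite{Br}. Gaussian comparisons for barrier events were obtained through exponential moments in \cite{LP} and through band-limited test functions in \cite{ABR}. The additional ingredient here is Lemma \ref{lem:noise}. It turns a merely \emph{bounded} error in the generating function, if uniform in $m$ and in complex $\vec u$, into a pointwise comparison of densities.

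\paragraph{Notations.}
\begin{itemize}
\item $E_{jk}$ are the $4\times4$ matrix units, $\|\cdot\|_1$ is the trace norm, and $\|\nu\|$ is the total variation of a measure $\nu$. A function is identified with its multiplication operator.
\item For a point process, $S(f)$ is the sum of $f$ over its particles.
\item Constants $C,c>0$ may change from line to line. They, and the constants in $\Boh$ and $\asymp$, may depend on the kernel parameters and on the bounds $U,V$ below, but never on $m$.
\end{itemize}

\section{Statement of main results}
\subsection{The tacnode and Airy kernels}
Fix $0<\varphi<\pi/3$. Let $\Gamma_0,\dots,\Gamma_5$ be the rays from the origin at angles $0,\varphi,\pi-\varphi,\pi,\pi+\varphi,-\varphi$, all oriented from left to right. The following problem has a unique solution \cite{DKZ,Del}; we use the normalization of \cite{YZ,Xu}.

\paragraph{RH problem for $M$.}
\begin{itemize}
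\item[(a)] $M$ is a $4\times4$ matrix function, analytic off the rays and bounded near $0$.
\item[(b)] $M_+=M_-J_k$ on $\Gamma_k$, where
\begin{align*}
J_0&=E_{13}-E_{31}+E_{22}+E_{44},&J_1&=I-E_{21}+E_{31}+E_{34},&J_2&=I-E_{12}+E_{42}+E_{43},\\
J_3&=E_{24}-E_{42}+E_{11}+E_{33},&J_4&=I+E_{12}+E_{42}-E_{43},&J_5&=I+E_{21}+E_{31}-E_{34}.
\end{align*}
\item[(c)] $M(z)=(I+\Boh(z^{-1}))M^\infty(z)$ as $z\to\infty$, where
\[
M^\infty=\diag\big((-z)^{-\frac14},z^{-\frac14},(-z)^{\frac14},z^{\frac14}\big)A\diag\big(e^{-\theta_1+\tau z},e^{-\theta_2-\tau z},e^{\theta_1+\tau z},e^{\theta_2-\tau z}\big),
\]
$A=\frac1{\sqrt2}(I-\ii E_{13}-\ii E_{31}+\ii E_{24}+\ii E_{42})$, $\theta_1=\frac23\vr_1(-z)^{\frac32}+2\vs_1(-z)^{\frac12}$ and $\theta_2=\frac23\vr_2z^{\frac32}+2\vs_2z^{\frac12}$.
\end{itemize}
Let $\widehat M$ be the entire continuation of $M$ from the sector between $\Gamma_1$ and $\Gamma_2$. With $\mathbf u=(1,1,0,0)^{\rm T}$ and $\mathbf v=(0,0,1,1)^{\rm T}$, the tacnode kernel is
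\[
K^{\rm tac}(x,y)=\frac{\mathbf v^{\rm T}\widehat M(y)^{-1}\widehat M(x)\mathbf u}{2\pi\ii(x-y)}.
\]

We reflect the Airy process so that its particles accumulate at $+\infty$. Its kernel is then $K^{\Ai}(-x,-y)$, where $K^{\Ai}(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}$, and it defines an orthogonal projection $P$ on $L^2(\R)$. Let $N^{\Ai}(x)$ count the particles in $(-\infty,x)$, and put $\mu^{\Ai}(x)=\frac{2}{3\pi}x^{3/2}$. For $\iota=1,2$ set
\[
\mathsf a_\iota(x)=\vr_\iota^{2/3}(x-2\vs_\iota/\vr_\iota).
\]
We write $P^{(\iota)}$ and $S^{(\iota)}$ for the projection and the linear statistics of the Airy process with counting function $N^{\Ai}\circ\mathsf a_\iota$.

We use the following known asymptotics as $x\to+\infty$, taken from \cite{YZ} and from \cite{BB}, \cite[Theorem 1.1]{CC20}:
\begin{gather}
\E N(x)=\mu(x)+o(1),\qquad \E N^{\Ai}(x)=\mu^{\Ai}(x)+o(1),\label{eq:means}\\
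\log\E e^{uN^{\Ai}(x)}=u\mu^{\Ai}(x)+\frac{u^2}{4\pi^2}\log(8x^{\frac32})+\log\mathcal G(u)+\Boh(x^{-1}).\label{eq:onepoint}
\end{gather}
The last formula is uniform for $u$ in compact subsets of $\R$.

\subsection{Decoupling and uniform large gap asymptotics}
Throughout, $U>0$ and $0<V<\pi$ are arbitrary but fixed.

\begin{theorem}\label{thm:dec}
Let $R\ge1$. Let $f:\R\to\mathbb C$ be measurable, compactly supported and constant on $(-R,R)$, with $|f|\le U$ and $|\im f(x)-\im f(y)|\le V$ for all $x,y$. Put $f_1(x)=f(x)$ and $f_2(x)=f(-x)$ for $x\ge0$, and $f_1(x)=f_2(x)=f(0)$ for $x<0$. Then the tacnode process satisfies
\[
\E e^{S(f)}=\E e^{S^{(1)}(f_1)}\;\E e^{S^{(2)}(f_2)}\,\big(1+\Boh(R^{-1/2})\big).
\]
\end{theorem}

To state our main asymptotic result, we set
\[
\Lambda(t,t')=\log\frac{t+t'}{1+|t-t'|}.
\]

\begin{theorem}\label{thm:unif}
There are $R_0,c>0$ such that the following holds.
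\begin{itemize}
\item[\rm(a)] For every complex measure $\nu$ with compact support in $[R_0,\infty)$, $\|\nu\|\le U$ and $\|\im\nu\|\le V$,
\[
\E\exp\int N\dif\nu=\exp\Big(\int\mu\dif\nu+\frac1{2\pi^2}\iint\Lambda(x^{\frac32},y^{\frac32})\dif\nu(x)\dif\nu(y)+\Boh(1)\Big).
\]
\item[\rm(b)] Let $m\ge1$, $R_0\le x_1<\dots<x_m$, $\sum|u_j|\le U$ and $\sum|\im u_j|\le V$. Put $x_0=0$ and $\Delta=\min_{1\le j\le m}(x_j^{3/2}-x_{j-1}^{3/2})$. If $\Delta\ge1$, then
\[
F(\vec x,\vec u)=\exp\big(\mathcal F(\vec x,\vec u)+\Boh(\Delta^{-c})\big).
\]
\end{itemize}
The same holds for $N^{\Ai}$, with $\mu$ replaced by $\mu^{\Ai}$, with $\sigma(x)^2$ replaced by $\frac1{2\pi^2}\log(8x^{3/2})$, and with the terms containing $\Lambda$, $\Sigma$ and $\mathcal G$ halved.
\end{theorem}

\begin{remark}
Taking $\nu=\sum u_j\delta_{x_j}$ in (a) determines $F$ up to a bounded factor with no separation hypothesis. We have not optimized $c$ in (b). In the regime of \cite{Xu}, Theorem \ref{thm:dec} and \cite[Theorem 1.1]{CC20} give back \eqref{eq:calF} with the error $\Boh(r^{-1/2})$. Together with the Airy case of Theorem \ref{thm:unif}, Theorem \ref{thm:dec} also covers non-symmetric intervals.
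\end{remark}

\begin{remark}
The threshold $\pi$ for $V$ cannot be raised. Let $m=1$ and $u=\ii v$ with $\pi<v<2\pi$. Since $F$ is $2\pi\ii$-periodic in $u$, part (a) gives $|F|\asymp x^{-3(2\pi-v)^2/4\pi^2}$, whereas the formula evaluated at $u$ has modulus $\asymp x^{-3v^2/4\pi^2}$.
\end{remark}

\subsection{The maximum of the counting function and further applications}
Let $D$ be any one of the four random functions
\[
\pm(N-\mu),\qquad\pm\sqrt2\,(N^{\Ai}-\mu^{\Ai}),
\]
and define
\[
D^*(r)=\sup_{0\le x\le r}D(x),\qquad \mathfrak m(r)=\frac{3\sqrt2}{2\pi}\log r-\frac{3\sqrt2}{4\pi}\log\log r .
\]

\begin{theorem}\label{thm:max}
\begin{itemize}
\item[\rm(a)] The random variables $D^*(r)-\mathfrak m(r)$, $r\ge3$, are tight.
\item[\rm(b)] For large $r$, uniformly in $1\le y\le\sqrt{\log r}$,
\[
\PP\big(D^*(r)>\mathfrak m(r)+y\big)\asymp y\,e^{-\sqrt2\pi y}.
\]
\item[\rm(c)] Let $y:[3,\infty)\to[1,\infty)$ be nondecreasing. The probability that $D(x)>\mathfrak m(x)+y(x)$ for arbitrarily large $x$ is $0$ if
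\[
\int_3^\infty y(x)\,e^{-\sqrt2\pi y(x)}\frac{\dif x}{x}<\infty,
\]
and it is $1$ otherwise.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:rig}
Almost surely,
\[
\limsup_{x\to+\infty}\frac{D(x)-\frac{3\sqrt2}{2\pi}\log x}{\log\log x}=-\frac{\sqrt2}{4\pi}.
\]
In particular, for all $\varepsilon>0$ and $r>1$,
\[
\PP\Big(\sup_{x>r}\frac{|N(x)-\mu(x)|}{\log x}\ge\frac{3\sqrt2}{2\pi}-\varepsilon\Big)=1 .
\]
Moreover, the ordered Airy particles $\xi_k$ satisfy $\limsup_k|\mu^{\Ai}(\xi_k)-k|/\log k=1/\pi$ almost surely.
\end{corollary}
\begin{proof}
Take $y(x)=\max(1,\frac{\theta}{\sqrt2\pi}\log\log x)$ in Theorem \ref{thm:max}(c). The integral converges for $\theta>1$ and diverges for $\theta=1$. This gives the first two claims. For the last one, note that $N^{\Ai}-\mu^{\Ai}$ is monotone between particles and that $\log k\sim\frac32\log\xi_k$.
\end{proof}

The second display in Corollary \ref{cor:rig} is the lower bound asked for in \cite{Xu}. We expect $D^*(r)-\mathfrak m(r)$ to converge in law, as in \cite{PZ}, but we do not prove this.

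\paragraph{Outline of the paper.}
Section \ref{sec:op} compares the tacnode and Airy kernels with an explicit model operator. Section \ref{sec:diff} evaluates a differential identity for the Airy determinant. Section \ref{sec:gauss} contains the probabilistic tools. The theorems are proved in Section \ref{sec:proofs}, and the ballot estimates in Appendix \ref{app}.

\section{Operator structure of the kernels}\label{sec:op}
\subsection{A model operator}
Let $\Pi_\pm$ be the orthogonal projections of $L^2(\R,\dif k)$ onto the Hardy spaces $H_\pm$ of the upper and lower half-planes. The kernel of $\Pi_+-\frac12$ is $\mathrm{p.v.}\,\frac{1}{2\pi\ii(k'-k)}$. On $x>0$ we pass between the variables $x$ and $k=\sqrt x$ by the unitary change of variables. For a function $f$ of $x$ we write $\tilde f(k)=f(k^2)$, $k\in\R$.

Given $\vr>0$ and $\vs\in\R$, let $\psi(k)=\frac23\vr k^3-2\vs k-\frac\pi4\operatorname{sgn}k$. Define a bounded operator $\cJ$ from $L^2(\R,\dif k)$ into functions supported on $x>1$ by
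\[
(\cJ w)(k)=e^{\ii\psi(k)}w(k)+e^{-\ii\psi(k)}w(-k),\qquad k>1 .
\]
Then $f\cJ=\cJ\tilde f$ for bounded $f$, and $\cJ\cJ^*=2\cdot1_{x>1}$. Moreover
\begin{equation}\label{eq:JJ}
(\cJ^*\cJ w)(k)=1_{|k|>1}\big(w(k)+e^{-2\ii\psi(k)}w(-k)\big).
\end{equation}
Our model operator is $P_0=1_{x>1}-\cJ\Pi_+\cJ^*$. For $k,k'>1$ its kernel is
\[
\frac{\sin(\psi(k)-\psi(k'))}{\pi(k-k')}+\frac{\sin(\psi(k)+\psi(k'))}{\pi(k+k')}.
\]
In the variable $x$ this reads
\begin{equation}\label{eq:P0}
P_0(x,y)=\frac{\det(\mathbf p(y),\mathbf p(x))}{\pi(x-y)},\qquad
\mathbf p(x)=\begin{pmatrix}p_1\\p_2\end{pmatrix}=\begin{pmatrix}x^{-1/4}\cos\psi(\sqrt x)\\x^{1/4}\sin\psi(\sqrt x)\end{pmatrix}.
\end{equation}
We write $P_0^{(\iota)}$ when $(\vr,\vs)=(\vr_\iota,\vs_\iota)$. The choice $(\vr,\vs)=(1,0)$ corresponds to $P$.

Let $\cK$ be the operator with kernel $e^{-\tau|x|}K^{\rm tac}(x,y)e^{\tau|y|}$, which defines the same point process as $K^{\rm tac}$. We embed its space in $L^2(\R)\oplus L^2(\R)$ by $v\mapsto(v(x)1_{x>0},v(-x)1_{x>0})$ and extend $\cK$ by zero.

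\begin{lemma}\label{lem:T}
Let $T$ be $P^{(\iota)}-P_0^{(\iota)}$ or $\cK-P_0^{(1)}\oplus P_0^{(2)}$, and let $\varpi(x)=(1+\max(x,0))^{1/5}$. Then $\varpi T\varpi$ is trace class, and
\[
\|1_{x\ge R}\,T\,1_{x\ge R}\|_1\le CR^{-1/2},\qquad R\ge1 .
\]
\end{lemma}
\begin{proof}
The matrix $M^\infty$ has the jumps $J_0$ and $J_3$ on the real axis. Hence $\cE=M(M^\infty)^{-1}$ is analytic in the sectors $|\arg(\pm z)|<\varphi$. It is unimodular and equals $I+\Boh(1/z)$ there. We have $\widehat M=M_+J_1$ for $x>0$ and $\widehat M=M_+J_2$ for $x<0$. Multiplying out gives
\begin{align*}
e^{-\tau|x|}\widehat M\mathbf u&=\sqrt2\,\cE\,(p_1,0,\ii p_2,0)^{\rm T},& e^{\tau|x|}\mathbf v^{\rm T}\widehat M^{-1}&=\sqrt2\,(-\ii p_2,0,p_1,0)\,\cE^{-1},&&x>0,\\
e^{-\tau|x|}\widehat M\mathbf u&=\sqrt2\,\cE\,(0,p_1,0,-\ii p_2)^{\rm T},& e^{\tau|x|}\mathbf v^{\rm T}\widehat M^{-1}&=\sqrt2\,(0,\ii p_2,0,p_1)\,\cE^{-1},&&x<0 .
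\end{align*}
Here $\mathbf p$ is evaluated at $|x|$, with $\iota=1$ in the first line and $\iota=2$ in the second.

Similarly, the sectorial expansions of $\Ai$ and $\mathrm{Bi}$ \cite[\S9.7]{DLMF} give
\[
(\Ai,\Ai')^{\rm T}(-\mathsf a_\iota(x))=C_0\,\cE(x)\mathbf p(x),
\]
with a constant matrix $C_0$ of determinant $1/\pi$ and a unimodular $2\times2$ matrix $\cE=I+\Boh(1/z)$, analytic in the right sector. Indeed, the phase $\frac23\mathsf a_\iota^{3/2}-\frac\pi4$ differs from $\psi(\sqrt x)$ by a constant times $x^{-1/2}$ plus $\Boh(x^{-3/2})$, and this difference is absorbed in $C_0\cE$.

Thus, for $|x|,|y|\ge1$ in the tacnode case and $x,y\ge1$ in the Airy case, the kernel has the form
\[
\frac{\mathbf b(y)^{\rm T}\cE(y)^{-1}\cE(x)\mathbf a(x)}{x-y},\qquad\mathbf a(x),\mathbf b(x)=\Boh(|x|^{1/4}).
\]
By \eqref{eq:P0}, replacing $\cE$ by $I$ gives the model kernel. Let $\mathcal C_R$ be the boundary of $\{|w|>R/2,\ |\arg(\pm w)|<\varphi/2\}$, using only the right half in the Airy case. For $|x|,|y|\ge R$ in the above range, the residue theorem gives
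\[
T(x,y)=\frac1{2\pi\ii}\int_{\mathcal C_R}\frac{\mathbf b(y)^{\rm T}\cE(y)^{-1}}{w-y}\,\big(\cE(w)-I\big)\,\frac{\mathbf a(x)}{w-x}\dif w .
\]
The integrand has rank at most four, and $|w-x|\ge c(|w|+|x|)$. If we insert weights $|x|^\delta$ and $|y|^\delta$ with $\delta\in\{0,\frac15\}$, each outer factor has $L^2$ norm $\Boh(|w|^{\delta-1/4})$. The trace norm is therefore at most $C\int_{\mathcal C_R}|w|^{2\delta-3/2}|\dif w|\le CR^{2\delta-1/2}$.

On the remaining blocks the model kernel vanishes. The function $K^{\rm tac}(w,y)e^{\tau|y|}$ is entire in $w$ and is $\Boh((1+|y|)^{-3/4})$ on $|w|=2$. Cauchy's formula on this circle writes $1_{[-1,1]}\cK\varpi$ as a convergent integral of rank one operators, so it is trace class. The same argument applies in the other variable. In the Airy case we apply it to each interval $[-j-1,-j+1]$, $j\ge0$. The decay of $\Ai$ gives an extra factor $\Boh(e^{-j})$, which is summable.
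\end{proof}

The last step also shows that $a\cK$ and $aP^{(\iota)}$ are trace class whenever $a$ is bounded and its support is bounded above.

\subsection{Idempotency and invertibility}
For $\tau\ne0$ the kernel is not symmetric, but it is still a projection.

\begin{lemma}\label{lem:idem}
We have $\cK^2=\cK$.
\end{lemma}
\begin{proof}
Let $E=E_{11}+E_{22}$, and consider the entire functions $\Psi_+=\widehat ME\widehat M^{-1}$ and $\Psi_-=\widehat M(E+\mathbf{uv}^{\rm T})\widehat M^{-1}$. Since $J_5J_0J_1=I+\mathbf{uv}^{\rm T}$, we have $\Psi_\pm=MEM^{-1}$ in the sector containing $\pm\ii$. In the two adjacent sectors, the jump relations give $\Psi_\pm=M(E\pm E_{31})M^{-1}$ on the right and $\Psi_\pm=M(E\pm E_{42})M^{-1}$ on the left. The corresponding exponentials $e^{2\theta_1}$ and $e^{2\theta_2}$ are bounded there. Hence $\Psi_\pm(z)=\Boh(|z|^{1/2})$ for $\pm\im z\ge0$.

For $x\ne y$ put
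\[
q_\pm(t)=\frac{\mathbf v^{\rm T}\widehat M(y)^{-1}\Psi_\pm(t)\widehat M(x)\mathbf u}{(x-t)(t-y)} .
\]
Then $q_--q_+=(2\pi\ii)^2K^{\rm tac}(x,t)K^{\rm tac}(t,y)$. Integrate along the real line indented above $x$ and $y$. Closing the contour upwards gives $\int q_+=0$. The residue of $q_-$ at $y$ vanishes, and its residue at $x$ is $-2\pi\ii K^{\rm tac}(x,y)$. Closing downwards gives $\int q_-=(2\pi\ii)^2K^{\rm tac}(x,y)$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $0\le B\le1$ be an operator. Let $h=e^f$, where $|f|\le U$ and $\im f$ takes values in an interval of length $V$ containing $0$. Then $\|(1+(h-1)B)^{-1}\|\le C$.
\end{lemma}
\begin{proof}
There is an angle $\theta$ with $\cos\theta\ge c$ and $\re(e^{\ii\theta}h)\ge c$. Thus $Y=1-B+B^{1/2}hB^{1/2}$ satisfies $\re(e^{\ii\theta}Y)\ge c$ and has a bounded inverse. The required inverse is $1-(h-1)B^{1/2}Y^{-1}B^{1/2}$.
\end{proof}

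\section{A differential identity for the Airy determinant}\label{sec:diff}
In this section $(\vr,\vs)=(1,0)$ and $T=P-P_0$. We call $f$ \emph{admissible} if $f(x)=\nu_f((x,\infty))$, where $\nu_f$ has compact support in $(0,\infty)$, $\|\nu_f\|\le U$ and $\|\im\nu_f\|\le V$. With $h=e^f$, put
\[
\mathcal L(f)=\log\E e^{S(f)}=\log\det(1+(h-1)P),\qquad P_f=hP(1-P+hP)^{-1}.
\]
By Lemma \ref{lem:inv}, $\mathcal L$ is well defined on the convex set of admissible functions and $\|P_f\|\le C$. Directly from the definitions,
\begin{equation}\label{eq:diffid}
\frac{\dif}{\dif t}\mathcal L(f+tg)=\Tr(gP_{f+tg}),\qquad P_fhP=hP,\qquad P_fP=P_f,\qquad PP_f=P .
\end{equation}
Define the bilinear form
\begin{equation}\label{eq:Q}
Q(f,g)=\frac1{4\pi^2}\int_0^\infty\omega\,\widehat{\tilde f}(\omega)\,\widehat{\tilde g}(\omega)\dif\omega=\frac12\iint\Sigma\dif\nu_f\dif\nu_g .
\end{equation}
The two expressions agree because $\int_0^\infty\sin(a\omega)\sin(b\omega)\frac{\dif\omega}\omega=\frac12\log\frac{a+b}{|a-b|}$. Fix a smooth nonincreasing function $\Theta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and let
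\[
g_{\kappa,\eta}(x)=\Theta\big((\sqrt{\max(x,0)}-\kappa)/\eta\big).
\]
The mean spacing near $k=\kappa$ is of order $\kappa^{-2}$, so this is a step smoothed over about $\kappa^2\eta$ spacings.

\begin{proposition}\label{prop:ward}
For admissible $f$, $\kappa\ge1$ and $\frac14\kappa^{-2}\le\eta\le\frac14\kappa$,
\[
\Tr g_{\kappa,\eta}(P_f-P)=Q(f,g_{\kappa,\eta})+\Boh\big((\kappa^2\eta)^{-c}\big).
\]
\end{proposition}

We first determine how $P$ acts on wave packets. Put $e_z(k)=1/(k-z)$, so that $\|e_z\|^2=\pi/|\im z|$. Let $\vartheta$ be a smooth cutoff equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

\begin{lemma}\label{lem:packet}
Let $z\notin\R$ and $\ell=|z|^2|\im z|$. Let $w=be_z$, where $|b|\le C$ and $\|b(\cdot+s)-b\|\le C|s|^{1/2}$ for all $s$. Then
\[
\|\Pi_+(\cJ^*\cJ w-w)\|+\|P\cJ w-\cJ\Pi_-w\|\le C\ell^{-1/8}\|e_z\| .
\]
\end{lemma}
\begin{proof}
We may assume that $\ell$ is large. We have
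\[
P\cJ w-\cJ\Pi_-w=T\cJ w-\cJ\Pi_+(\cJ^*\cJ w-w).
\]
By Lemma \ref{lem:T},
\[
\|T\cJ w\|\le C\|(1+k^2)^{-1/5}e_z\|\le C|z|^{-2/5}\|e_z\|.
\]
This is small enough because $\ell\le|z|^3$. It remains to bound the first norm in the statement.

Let $\lambda=|z|\ell^{-1/4}$, so that $\ell^{1/12}\le\lambda\le|z|/2$. The restriction of $w$ to $|k|\le\lambda$ has norm at most $C\lambda^{1/2}/|z|\le C\ell^{-1/8}\|e_z\|$. By \eqref{eq:JJ}, we are left with $\Pi_+(\Phi\check w)$, where $\check w(k)=w(-k)$ and $\Phi=(1-\vartheta(k/\lambda))e^{-2\ii\psi}$.

Split $\check w$ into frequencies of modulus above and below $\Omega=\lambda^2/2$. Since $\Omega|\im z|=\ell^{1/2}/2$, the high frequency part has norm at most
\[
C\sup_{|s|\le1/\Omega}\|w(\cdot+s)-w\|\le C\big(\Omega^{-\frac12}|\im z|^{-1}+\Omega^{-1}|\im z|^{-\frac32}\big)\le C\ell^{-1/4}\|e_z\| .
\]
For the low frequency part, only the frequencies $\omega\ge-\Omega$ of $\Phi$ contribute. On the support of $\Phi$ these satisfy $2\psi'(k)+\omega=4k^2+\omega\ge c(k^2+|\omega|)$. Cut $\Phi$ smoothly into pieces supported on $|k|\asymp\lambda'=2^i\lambda$, $i\ge0$. Two integrations by parts bound the Fourier transform of each piece by $C\lambda'^{-1}(\lambda'^2+|\omega|)^{-2}$. Integrating in $\omega$ and summing over $i$, we find that the low frequency part contributes at most $C\lambda^{-3}\|w\|\le C\ell^{-1/4}\|e_z\|$.
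\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ward}]
\emph{Reduction to one scale.} Let $\eta_i=2^i\eta$ and choose $I$ with $\kappa/8<\eta_I\le\kappa/4$. Write
\[
g_{\kappa,\eta}=g_{\kappa,\eta_I}+\sum_{i<I}(g_{\kappa,\eta_i}-g_{\kappa,\eta_{i+1}}).
\]
The claimed errors form a geometric series, so it suffices to treat one piece $g$. We denote its scale again by $\eta$. Then $\tilde g^{(i)}=\Boh(\eta^{-i})$, the support of $\tilde g$ has measure $\Boh(\eta)$ and lies in $|k|\le2\kappa$, and $\tilde g$ is constant on $|k|\le\kappa/2$.

Apply the Cauchy--Pompeiu formula to $\vartheta(\im z/\eta)\sum_{i\le2}\tilde g^{(i)}(\re z)(\ii\im z)^i/i!$. This gives $\tilde g=\int e_z\dif\mathsf m(z)$, where $\mathsf m$ has density $\Boh(|\im z|^2\eta^{-3})$. Its support has $\re z\in\operatorname{supp}\tilde g$, $|\im z|\le\eta$ and $|z|\asymp\kappa$. Hence
\begin{equation}\label{eq:HS}
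\int\|e_z\|^2|\im z|^{-\theta}|\dif\mathsf m(z)|\le C\eta^{-\theta},\qquad0\le\theta\le1 .
\end{equation}

Let $Y=P_f-P$. By \eqref{eq:diffid}, $YP=Y$ and $PY=0$, so $\Tr gY=\Tr[P,g]Y$. Now
\[
[P,g]=-\cJ[\Pi_+,\tilde g]\cJ^*+[T,g].
\]
Lemma \ref{lem:T} gives $\|[T,g]\|_1\le C\kappa^{-2/5}$, and $[\Pi_+,e_z]$ has kernel $-\frac1{2\pi\ii}e_z(k)e_z(k')$. Therefore
\begin{equation}\label{eq:rank1}
\Tr gY=\frac1{2\pi\ii}\int\Big(\int_\R e_z\,\cJ^*Y\cJ e_z\dif k\Big)\dif\mathsf m(z)+\Boh(\kappa^{-2/5}).
\end{equation}
In particular, $\Tr gY=\Boh(1)$ for all admissible $f$.

\emph{Real $f$.} We write $\approx$ for equality up to a vector of norm $\Boh(\ell^{-1/8}\|e_z\|)$, with $\ell$ as in Lemma \ref{lem:packet}. If $\im z<0$, then $e_z\in H_+$. So $P\cJ e_z\approx0$ and $Y\cJ e_z\approx0$.

Let $\im z>0$. Factorize $\tilde h=h_+h_-$ with $h_\pm=\exp(\Pi_\pm\tilde f)$. As $\tilde f$ is real, $\re\Pi_\pm\tilde f$ is half its Poisson integral. Thus $h_\pm$ and $1/h_\pm$ are bounded and analytic in their half-planes. They satisfy the hypotheses on $b$ in Lemma \ref{lem:packet}, because $\|\tilde f(\cdot+s)-\tilde f\|^2\le C|s|$. We decompose
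\[
e_z=\tilde hw_-+w_+,\qquad w_-=\frac{e_z}{h_-\,h_+(z)}\in H_-,\qquad w_+=\Big(1-\frac{h_+}{h_+(z)}\Big)e_z\in H_+ .
\]
Lemma \ref{lem:packet} gives $P\cJ w_-\approx\cJ w_-$, $P\cJ w_+\approx0$ and $P\cJ e_z\approx\cJ e_z$. By \eqref{eq:diffid}, it follows that $P_f\cJ e_z\approx h\cJ w_-$, and so $Y\cJ e_z\approx-\cJ w_+$.

Since $\overline{e_z}\in H_+$, we have $\int e_zv=\int e_z\Pi_+v$ for every $v\in L^2$. By Lemma \ref{lem:packet} again, the inner integral in \eqref{eq:rank1} equals, up to $\Boh(\ell^{-1/8}\|e_z\|^2)$,
\[
-\int e_zw_+\dif k=2\pi\ii\,\frac{h_+'(z)}{h_+(z)}=\int\frac{\tilde f(k)}{(k-z)^2}\dif k .
\]
Finally, $\int_{\im z>0}e_z\dif\mathsf m=\Pi_-\tilde g$, and Plancherel's formula gives
\begin{equation}\label{eq:main}
\frac1{2\pi\ii}\int_{\im z>0}\int\frac{\tilde f(k)}{(k-z)^2}\dif k\dif\mathsf m(z)=-\frac1{2\pi\ii}\int\tilde f\,(\Pi_-\tilde g)'\dif k=Q(f,g).
\end{equation}
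By \eqref{eq:HS}, the total error is $\Boh((\kappa^2\eta)^{-1/8})$.

\emph{Complex $f$.} Let $f_\zeta=\re f+\zeta\im f$ for $|\zeta|<\rho$, where $1<\rho<\pi/V$. These functions are admissible for slightly larger $U$ and $V$. The difference $\Tr g(P_{f_\zeta}-P)-Q(f_\zeta,g)$ is analytic in $\zeta$. It is bounded on the disc by \eqref{eq:HS}--\eqref{eq:main}, and it is $\Boh((\kappa^2\eta)^{-1/8})$ on the real diameter. By the two-constants theorem, it is $\Boh((\kappa^2\eta)^{-c})$ at $\zeta=\ii$.
\end{proof}

\section{Gaussian comparison and ballot estimates}\label{sec:gauss}
\subsection{Comparison of densities}
Fix a positive even probability density $p$ with finite twentieth moment such that
\begin{equation}\label{eq:p}
\operatorname{supp}\hat p\subset[-1,1],\qquad|p^{(i)}|\le p\quad\text{for all }i\ge0 .
\end{equation}
To construct it, convolve $q(w)=c(1+|w|)^{-30}$ with an even probability density $\phi$ such that $\hat\phi\in C_c^\infty(-1,1)$. We have $|\phi^{(i)}(s)|\le C2^i(1+|s|)^{-32}$, and the ratio $q(w-s)/q(w)$ lies between $(1+|s|)^{-30}$ and $(1+|s|)^{30}$. Hence $|(q*\phi)^{(i)}|\le C2^i\,q*\phi$, and a dilation gives \eqref{eq:p}. By a \emph{noise of size $\rho$} we mean a random variable with density $\rho^{-1}p(\cdot/\rho)$, independent of everything else.

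\begin{lemma}\label{lem:noise}
Let $\mathbf Y$ and $\mathbf G$ be random vectors of the same dimension, with $\mathbf G$ Gaussian and possibly degenerate. Suppose that $\E e^{\zeta\cdot\mathbf Y}=H(\zeta)\,\E e^{\zeta\cdot\mathbf G}$, where $H$ is entire and $|H|\le C_0$ on the polydisc $\{|\zeta_j|\le a_j\}$. Let the coordinates of $\mathbf W$ be noises of sizes $\rho_j$, and assume $\delta^2:=\sum_j(a_j\rho_j)^{-2}\le\frac12$. Then the densities $q_Y$ of $\mathbf Y+\mathbf W$ and $q_G$ of $\mathbf G+\mathbf W$ satisfy
\[
|q_Y-q_G|\le2C_0\delta\,q_G\quad\text{everywhere}.
\]
\end{lemma}
\begin{proof}
Write $H=\sum_{\mathbf n}c_{\mathbf n}\zeta^{\mathbf n}$, with $c_0=1$. The characteristic function of $\mathbf W$ has compact support, so Fourier inversion term by term gives $q_Y=\sum c_{\mathbf n}(-\partial)^{\mathbf n}q_G$. By \eqref{eq:p}, $|\partial^{\mathbf n}q_G|\le\rho^{-\mathbf n}q_G$. The Cauchy--Schwarz inequality and Parseval's identity on the torus $|\zeta_j|=a_j$ give
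\[
\sum_{\mathbf n\ne0}|c_{\mathbf n}|\rho^{-\mathbf n}\le\Big(\sum_{\mathbf n}|c_{\mathbf n}|^2a^{2\mathbf n}\Big)^{\frac12}\Big(\prod_j\frac1{1-(a_j\rho_j)^{-2}}-1\Big)^{\frac12}\le2C_0\delta.\qedhere
\]
\end{proof}

The bound does not depend on the dimension, but the noise sizes must grow along the coordinates. For this reason we impose barriers only at a sparse set of times.

\subsection{Brownian motion at sparse times}
Let $n$ be a large integer and $d(s)=\min(s,n-s)$. Set $\alpha=0.49$ and $\alpha'=0.48$, and define
\[
\cT=\{s\in\{0,\dots,n\}:\ d(s)^{1/20}\in\mathbb Z\},\qquad j(s)=1+d(s)^{1/20}.
\]
Let $B$ be a standard Brownian motion and let $\bar B$ be the linear interpolation of $(B_s)_{s\in\cT}$. Let $\Xi'\ge0$ be the least number such that $|B_s-\bar B_s|\le\Xi'+d(s)^{\alpha'}$ on $[0,n]$.

\begin{lemma}\label{lem:ballot}
\begin{itemize}
\item[\rm(i)] $\Xi'$ is independent of $(B_s)_{s\in\cT}$, and each of its moments is bounded uniformly in $n$.
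\item[\rm(ii)] For integers $0\le a\le a'\le n$, and for $y\ge0$ and $\lambda\ge1$,
\begin{multline*}
\PP\big(B_s-B_a\le y+\lambda+3d(s)^\alpha\text{ on }\cT\cap[a,a'],\ |B_{a'}-B_a-y|\le\lambda\big)\\
\le C(1+y)\big(\lambda+d(a)+d(a')\big)^3(1+a'-a)^{-3/2}.
\end{multline*}
\item[\rm(iii)] For $1\le y\le4\sqrt n$,
\[
\PP\big(B_s\le y+1-2d(s)^\alpha\text{ on }\cT,\ y-1\le B_n\le y\big)\ge c\,y\,n^{-3/2}.
\]
\end{itemize}
\end{lemma}
These are variants of Bramson's estimates \cite{Br}. A proof is given in Appendix \ref{app}.

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:dec}}
Let $\mathcal P=P^{(1)}\oplus P^{(2)}$ and $h=e^{f_1}\oplus e^{f_2}$. We have to compare $\det(1+(h-1)\cK)$ with $\det(1+(h-1)\mathcal P)$. By Lemma \ref{lem:T}, $\cK-\mathcal P$ is trace class. By \eqref{eq:means},
\[
\Tr(\cK-\mathcal P)=\lim_{x\to+\infty}\E\big[N(x)-N^{\Ai}(\mathsf a_1(x))-N^{\Ai}(\mathsf a_2(x))\big]=0,
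\]
because
\begin{equation}\label{eq:mushift}
\mu^{\Ai}(\mathsf a_1(x))+\mu^{\Ai}(\mathsf a_2(x))=\mu(x)+\Boh(x^{-1/2}).
\end{equation}

Put $t=f(0)$ and $a=e^{-t}h-1$. The function $a$ is supported on $x\ge R$. Since $\cK$ is idempotent by Lemma \ref{lem:idem}, we have $1+(h-1)\cK=(1+a\cK)e^{t\cK}$, and likewise for $\mathcal P$. By Lemma \ref{lem:inv}, $1+a\mathcal P$ has a uniformly bounded inverse. The ratio of the two determinants is therefore
\[
\det\big(1+(1+a\mathcal P)^{-1}a(\cK-\mathcal P)\big)\,\det\big(e^{t\cK}e^{-t\mathcal P}\big).
\]
The second factor equals $e^{t\Tr(\cK-\mathcal P)}=1$. The operator $(1+a\mathcal P)^{-1}a=a(1+\mathcal Pa)^{-1}$ is unchanged when multiplied by $1_{x\ge R}$ on either side. So in the first factor we may replace $\cK-\mathcal P$ by $1_{x\ge R}(\cK-\mathcal P)1_{x\ge R}$. By Lemma \ref{lem:T}, that factor is $1+\Boh(R^{-1/2})$.\qed

\subsection{Proof of Theorem \ref{thm:unif}}
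We begin with the Airy process. Write $\chi_x=1_{(-\infty,x)}$ and $\kappa=\sqrt x$.

\paragraph{Part (a).}
Let $f$ be admissible, with $\nu_f$ supported in $[1,\infty)$. For $x\ge1$ take $g=g_{\kappa,\eta}$ with $\eta=\frac14\kappa^{-2}$. The function $\chi_x-g$ is bounded and supported on an interval $\mathcal I$ that contains $\Boh(1)$ particles on average. By \eqref{eq:diffid}, $P_f=hPYP$ with $\|Y\|\le C$. Hence
\[
|\Tr(\chi_x-g)(P_f-P)|\le C\Tr(1_{\mathcal I}P1_{\mathcal I})\le C.
\]
By \eqref{eq:Q}, for $x'=\kappa'^2\ge1$,
\[
2\pi^2Q(\chi_{x'},g)=\log\frac{\kappa+\kappa'}{|\kappa-\kappa'|+\kappa^{-2}}+\Boh(1)=\Lambda(x^{\frac32},x'^{\frac32})+\Boh(1).
\]
Proposition \ref{prop:ward} and \eqref{eq:means} now give, for $0\le t\le1$,
\[
\Tr(\chi_xP_{tf})=\mu^{\Ai}(x)+\frac t{2\pi^2}\int\Lambda(x^{\frac32},x'^{\frac32})\dif\nu_f(x')+\Boh(1).
\]
By \eqref{eq:diffid}, $\mathcal L(f)=\int_0^1\!\int\Tr(\chi_xP_{tf})\dif\nu_f(x)\dif t$. This proves (a).

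\paragraph{Part (b).}
By (a), the difference between $\log\E\exp(\sum u_jN^{\Ai}(x_j))$ and the claimed expression is bounded for $\Delta\ge1$. So we may assume that $\Delta$ is large. By the two-constants argument at the end of Section \ref{sec:diff}, we may also assume that $\vec u$ is real.

Put $\eta_j=\Delta^{1/2}\kappa_j^{-2}$, $g_j=g_{\kappa_j,\eta_j}$ and $b_j=\chi_{x_j}-g_j$. For $i\ne j$ we have $|\kappa_i-\kappa_j|\ge\Delta/(7\kappa_j^2)$. Consequently the $b_j$ are supported on disjoint intervals $\mathcal I_j$, and
\begin{equation}\label{eq:sep}
\frac{\eta_i\eta_j}{(\kappa_i-\kappa_j)^2}\le\frac C\Delta .
\end{equation}
Let $b=\sum u_jb_j$ and $g=\sum u_jg_j$. Integrate \eqref{eq:diffid} along $b+tg$ and use Proposition \ref{prop:ward} with $2U$ in place of $U$. This gives
\[
\mathcal L(b+g)=\mathcal L(b)+\Tr(gP)+Q(b,g)+\tfrac12Q(g,g)+\Boh\Big(\Delta^{-c}\sum|u_j|\Big).
\]
Subtracting the same identity for each single $j$, we get
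\begin{multline}\label{eq:cluster}
\mathcal L\Big(\sum u_j\chi_{x_j}\Big)-\sum\mathcal L(u_j\chi_{x_j})=\mathcal L(b)-\sum\mathcal L(u_jb_j)\\
+\sum_{i<j}u_iu_j\Big(\tfrac12\Sigma(x_i,x_j)-Q(b_i,b_j)\Big)+\Boh(\Delta^{-c}).
\end{multline}
Each $\nu_{b_j}$ has total mass zero. So \eqref{eq:Q} and \eqref{eq:sep} give $Q(b_i,b_j)=\Boh(1/\Delta)$.

Next let $a=e^b-1$, $B^{\rm off}=\sum_{i\ne j}1_{\mathcal I_i}P1_{\mathcal I_j}$ and $B_t=\sum_j1_{\mathcal I_j}P1_{\mathcal I_j}+tB^{\rm off}$. Then $0\le B_t\le1$ for $0\le t\le1$. The function $\phi(t)=\log\det(1+aB_t)$ satisfies
\[
\phi(0)=\sum\mathcal L(u_jb_j),\qquad\phi(1)=\mathcal L(b),\qquad\phi'(0)=0.
\]
By Lemma \ref{lem:inv}, $(1+aB_t)^{-1}a=|a|^{1/2}Y_t|a|^{1/2}$ with $\|Y_t\|\le C$. The bounds $\Ai(-x)=\Boh(x^{-1/4})$ and $\Ai'(-x)=\Boh(x^{1/4})$ show that the kernel of $P$ is $\Boh(1/|k-k'|)$ for $k,k'\ge1$. Hence, by \eqref{eq:sep},
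\[
|\phi''(t)|\le C\big\||a|^{\frac12}B^{\rm off}|a|^{\frac12}\big\|_{\rm HS}^2\le\frac C\Delta\sum_{i\ne j}|u_iu_j|\le\frac C\Delta .
\]
Thus $\mathcal L(b)-\sum\mathcal L(u_jb_j)=\Boh(1/\Delta)$.

Finally, the error term in \eqref{eq:onepoint} is analytic in $u$ and vanishes at $u=0$. By (a) it is bounded on a complex neighbourhood of $[-U,U]$. The two-constants theorem and Cauchy's estimate show that it is $\Boh(|u|x^{-c})$. Since $x_j^{3/2}\ge\Delta$, inserting \eqref{eq:onepoint} in \eqref{eq:cluster} proves (b) for the Airy process.

\paragraph{The tacnode process.}
Apply Theorem \ref{thm:dec} to $f(x)=\nu((|x|,\infty))$, with $R$ the left endpoint of the support of $\nu$. Then apply the Airy results to the images of $\nu$ under $\mathsf a_1$ and $\mathsf a_2$. These affine maps change $\Lambda$ by $\Boh(1)$, change $\Sigma$ by $\Boh(1/R)$, and change $\Delta$ by a bounded factor. Moreover,
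\[
\sum_\iota\frac1{2\pi^2}\log\big(8\mathsf a_\iota(x)^{3/2}\big)=\sigma(x)^2+\Boh(1/x).
\]
Together with \eqref{eq:mushift}, and with $x_1^{-1/2}\le\Delta^{-1/3}$ in part (b), this completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:max}}
Let $X(t)=\pi D(t^{2/3})$. The monotonicity of the counting function and parts (a) and (b) of Theorem \ref{thm:unif} give, in turn, the following three properties. We use nothing else about $X$ for large $t$.
\begin{itemize}
\item[(X1)] $\sup_{[v,v+1]}X\le\max(X(v),X(v+1))+C$ for $v\ge1$.
\item[(X2)] $\E\exp\int X\dif\nu=\exp(\frac12\iint\Lambda\dif\nu\dif\nu+\Boh(1))$ if $\nu$ has compact support in $[C,\infty)$, $\|\nu\|\le10$ and $\|\im\nu\|\le\frac12$.
\item[(X3)] $\E e^{\beta X(t)+\beta'X(t')}\sim\E e^{\beta X(t)}\,\E e^{\beta'X(t')}$ as $t\to\infty$ and $t'/t\to\infty$, uniformly for $\beta,\beta'\in[0,2]$.
\end{itemize}
Put $\gamma=\sqrt2$, $m_n=\gamma n-\frac3{2\gamma}\log n$ and $\beta=\beta_n=m_n/n$. Then $\pi\mathfrak m(t^{2/3})=m_n+\Boh(1)$ on the block $[e^n,e^{n+1})$. We always take $n\ge n_0$ large, so that $1\le\beta\le\gamma$. We will use
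\begin{equation}\label{eq:beta}
e^{s(1-\beta^2/2)}\asymp n^{\frac{3s}{2n}}\quad(0\le s\le2n),\qquad n^{s/n}\le C(1+s)\quad(0\le s\le n),
\end{equation}
as well as $e^{-\beta y}\asymp e^{-\gamma y}$ for $0\le y\le4\sqrt n$.

\paragraph{The field at intermediate scales.}
Let $\mathbb G_n=\mathbb Z\cap[e^n,e^{n+1})$. For an integer $0\le s<n$, cut the block into $\lceil e^s\rceil$ equal intervals. Let $X_s(v)$ be the average of $X$ over the interval containing $v$. Put $X_n(v)=X(v)$ and $Y_s(v)=X_s(v)-\beta s$.

For $v,w$ in the block let $b=b(v,w)=\max(0,\lfloor n-\log(1+|v-w|)\rfloor)$. The integral of $\Lambda$ against the probability measures defining $X_s(v)$ and $X_{s'}(w)$ is
\[
n-\log(e^{n-s}+e^{n-s'}+|v-w|)+\Boh(1)=\min(s,s',b)+\Boh(1).
\]
Between two non-adjacent blocks, $\Lambda=\Boh(1)$. We use three tilted probability measures $\widetilde\PP$, each with a Brownian model.
\begin{itemize}
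\item[(T1)] The density is proportional to $e^{\beta X_s(v)}$. The model for $(Y_{s'}(v))_{s'\le s}$ is $B$.
\item[(T2)] The density is proportional to $e^{\beta(X(v)+X(w)-X_b(v))}$, with $v,w\in\mathbb G_n$. The model for $(Y(v),Y(w))$ is a pair $(B,B')$ of Brownian motions that agree up to time $b$ and have independent increments afterwards.
\item[(T3)] The density is proportional to $e^{\beta_nX(v)+\beta_{n'}X(w)}$, with $v\in\mathbb G_n$, $w\in\mathbb G_{n'}$ and $|n-n'|\ge2$. The model is a pair of independent Brownian motions.
\end{itemize}
In each case, tilting the Brownian motions in the same way gives them exactly the drift subtracted in the definition of $Y$.

Let $\mathbf Y$ list the values of the one or two paths $Y$ at the times in $\cT$. We allow one \emph{extra} coordinate, the value at an arbitrary integer time, to which we give the label $j=1$. Let $\mathbf G$ be the corresponding Brownian vector. Take $a=\frac1{20}j^{-2}$ for a coordinate with label $j$, so that the sum of all the $a$'s is at most $\frac12$. By (X2), the function $H$ of Lemma \ref{lem:noise}, computed under $\widetilde\PP$, is bounded on this polydisc uniformly in all the parameters. For small $\epsilon>0$, add a noise of size $j^3/\epsilon$ to each coordinate. Lemma \ref{lem:noise} gives, for every Borel set $\mathcal A$,
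\begin{equation}\label{eq:compare}
\widetilde\PP(\mathbf Y+\mathbf W\in\mathcal A)=(1+\Boh(\epsilon))\,\PP(\mathbf G+\mathbf W\in\mathcal A).
\end{equation}
The implied constant is independent of $\epsilon$.

Let $\Xi\ge1$ be the least number such that the noise at each time $s\in\cT$ is at most $\Xi+d(s)^{\alpha'}$ in modulus, and the extra noise is at most $\Xi$ in modulus. We have $d(s)^{\alpha'}=(j(s)-1)^{9.6}$, and $p$ is positive with twenty moments. A union bound and independence therefore give $\E\Xi^7\le C_\epsilon$ and $\PP(\Xi=1)\ge c_\epsilon$.

Now fix $\epsilon$ and let $\mathcal A$ be a product of intervals. We apply \eqref{eq:compare} to $\mathcal A$ enlarged by $1+d(s)^{\alpha'}$ in each coordinate, and use $\PP(\Xi=1)\ge c_\epsilon$. This gives
\begin{equation}\label{eq:box}
\widetilde\PP(\mathbf Y\in\mathcal A)\le C\,\PP\big(\mathbf G\text{ lies in }\mathcal A\text{ enlarged by }2\Xi+2d(s)^\alpha\text{ at each time }s\big),
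\end{equation}
where $\Xi$ is independent of $\mathbf G$.

\begin{proposition}\label{prop:up}
For $n\ge n_0$ and $y\ge1$, we have $\PP(\max_{\mathbb G_n}X>m_n+y)\le Cye^{-\beta_ny}$.
\end{proposition}
\begin{proof}
On this event there is a first time $s\in\cT$ at which $Y_s(v)>y+d(s)^\alpha$ for some $v$. Here $v$ ranges over the block if $s<n$, and over $\mathbb G_n$ if $s=n$. At time $s$ there are only $\Boh(e^s)$ distinct variables $Y_s(v)$. Fix a representative $v$ for each of them. Its path stays below $y+d(s')^\alpha$ at all earlier times $s'\in\cT$.

We use the tilt (T1), whose normalizing constant is $\asymp e^{\beta^2s/2}$, and split according to $Y_s(v)-y-d(s)^\alpha\in(i,i+1]$. By \eqref{eq:box} and Lemma \ref{lem:ballot}(ii), the tilted probability of each piece is at most $Cy(1+i+d(s))^3(1+s)^{-3/2}$. So time $s$ contributes at most
\[
Ce^{s-\beta^2s/2}\sum_{i\ge0}e^{-\beta(y+d(s)^\alpha+i)}\frac{y(1+i+d(s))^3}{(1+s)^{3/2}}\le Cye^{-\beta y}(1+d(s))^3e^{-d(s)^\alpha},
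\]
where we used \eqref{eq:beta}. Summing over $s$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:low}
For every small $\epsilon>0$ there are $L,K,n_0$ and $C_\epsilon$ with the following property. Let $\mathcal N$ be a finite set of integers $n\ge n_0$ with mutual distances at least $K$, and let $1\le y_n\le4\sqrt n$. Then
\[
\PP\Big(\max_{\mathbb G_n}X\ge m_n+y_n-L\text{ for some }n\in\mathcal N\Big)\ge\Big(1+C\epsilon+\frac{C_\epsilon}{\sum_{n\in\mathcal N}y_ne^{-\gamma y_n}}\Big)^{-1},
\]
where $C$ is independent of $\epsilon$.
\end{proposition}
\begin{proof}
Write $y=y_n$. For $v\in\mathbb G_n$ and $s\in\cT$, let $W_s^v$ be independent noises of size $j(s)^3/\epsilon$. Define
\begin{align*}
\mathcal S_v&=\{Y_s(v)+W^v_s\le y+2-d(s)^\alpha\text{ on }\cT,\quad Y_n(v)+W_n^v\ge y-2\},\\
\mathcal R_v&=\{Y_s(v)\le y+L-\tfrac12d(s)^\alpha\text{ for }s=0,1,\dots,n,\quad Y_n(v)\ge y-L\},\\
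Z_n&=\sum_{v\in\mathbb G_n}e^{\beta(Y_n(v)-y)}1_{\mathcal S_v\cap\mathcal R_v}.
\end{align*}
If $Z_n>0$, then $\max_{\mathbb G_n}X\ge m_n+y-L$. Let $\mathcal S$ be the event $\mathcal S_v$ with $Y(v)$ replaced by $B$, and put $\pi_n=\PP(\mathcal S)$. Lemma \ref{lem:ballot}(iii) and $\PP(\Xi=1)\ge c_\epsilon$ give $\pi_n\ge c_\epsilon yn^{-3/2}$.

\emph{First moment.} We use (T1) with $s=n$. By \eqref{eq:compare}, $\widetilde\PP(\mathcal S_v)=(1+\Boh(\epsilon))\pi_n$. We claim that $\widetilde\PP(\mathcal S_v\setminus\mathcal R_v)\le\epsilon\pi_n$ if $L$ is large.

Consider the violation $Y_s(v)>y+L-\frac12d(s)^\alpha$. Take $Y_s(v)$ as the extra coordinate, with noise $W_*$. As $W_*$ is symmetric, \eqref{eq:compare} bounds the probability that $\mathcal S_v$ and this violation both occur by
\[
C\,\PP\big(\mathcal S,\ B_s+W_*>y+L-\tfrac12d(s)^\alpha\big).
\]
On $\mathcal S$ we have $|B_n-y|\le2+\Xi$, and $B\le y+2+\Xi+d^{\alpha'}-d^\alpha$ on $\cT$. The ratio of consecutive twentieth powers tends to $1$, so interpolation gives
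\[
B_s\le y+\Xi+\Xi'+C-\tfrac23d(s)^\alpha\qquad\text{for all }s.
\]
For large $L$, the violation thus forces $\bar\Xi:=\Xi+\Xi'\ge c(L+d(s)^\alpha)$. The violation $Y_n(v)<y-L$ is treated in the same way and forces $\bar\Xi\ge cL$.

The variable $\bar\Xi$ is independent of $(B_s)_{s\in\cT}$. By Lemma \ref{lem:ballot}(i) and (ii),
\begin{align*}
\widetilde\PP(\mathcal S_v\setminus\mathcal R_v)&\le Cyn^{-\frac32}\sum_{s=0}^n\E\big[\bar\Xi^3;\ \bar\Xi\ge c(L+d(s)^\alpha)\big]\\
&\le C_\epsilon yn^{-\frac32}\sum_{d\ge0}(L+d^\alpha)^{-4}.
\end{align*}
The last sum tends to $0$ as $L\to\infty$, which proves the claim. Fix such an $L$. By (X2) and \eqref{eq:beta}, $\E e^{\beta Y_n(v)}\asymp e^{-n}n^{3/2}$. Hence
\begin{equation}\label{eq:first}
\E Z_n=(1+\Boh(\epsilon))\,\pi_n\sum_{v\in\mathbb G_n}\E e^{\beta(Y_n(v)-y)}\ge c_\epsilon ye^{-\gamma y}.
\end{equation}

\emph{Second moment within a block.} In this step the constants may depend on $\epsilon$ and $L$. We have $\E Z_n^2\le C\sum_{v,w}\PP(\mathcal R_v\cap\mathcal R_w)$. Fix $v,w$ and use (T2), whose normalizing constant is $\asymp e^{\beta^2(2n-b)/2}$. Let $\mathcal R^i$ be the event $\mathcal R_v\cap\mathcal R_w\cap\{y-Y_b(v)\in[i,i+1)\}$. It is empty unless $i\ge\frac12d(b)^\alpha-L-1$. Undoing the tilt gives
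\[
\PP(\mathcal R_v\cap\mathcal R_w)\le Ce^{-\beta^2(2n-b)/2}e^{-\beta y}\sum_ie^{-\beta i}\,\widetilde\PP(\mathcal R^i).
\]
Apply \eqref{eq:box} with the extra coordinate $Y_b(v)$, and put $\lambda=4\Xi+L+|i|+1+2d(b)$. The enlarged event implies both
\begin{align*}
&B_s\le y+\lambda+2d(s)^\alpha\text{ on }\cT,&&|B_n-y|\le\lambda,\\
&B'_s-B'_b\le\lambda+2d(s)^\alpha\text{ on }\cT\cap[b,n],&&|B'_n-B'_b|\le\lambda .
\end{align*}
Given $\Xi$, these two events are independent. Lemma \ref{lem:ballot}(ii) therefore gives
\[
\widetilde\PP(\mathcal R^i)\le Cy(1+|i|+d(b))^6\,n^{-\frac32}(1+n-b)^{-\frac32}.
\]
There are $\Boh(e^{2n-b})$ pairs $(v,w)$ with a given value of $b$. By \eqref{eq:beta},
\begin{equation}\label{eq:second}
\E Z_n^2\le Cye^{-\beta y}\sum_{b=0}^n\frac{n^{\frac{3(n-b)}{2n}}}{(1+n-b)^{3/2}}\,e^{-cd(b)^\alpha}\le Cye^{-\gamma y}\le C_\epsilon\E Z_n .
\end{equation}

\emph{Distinct blocks.} For $n\ne n'$ in $\mathcal N$, discard the events $\mathcal R$ and use (T3). By \eqref{eq:compare}, $\widetilde\PP(\mathcal S_v\cap\mathcal S_w)\le(1+C\epsilon)\pi_n\pi_{n'}$. By (X3), the normalizing constant factorizes up to a factor $1+\epsilon$ if $K$ and $n_0$ are large. With \eqref{eq:first} this gives $\E Z_nZ_{n'}\le(1+C\epsilon)\E Z_n\,\E Z_{n'}$.

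Combining this with \eqref{eq:second}, we see that $Z=\sum_{n\in\mathcal N}Z_n$ satisfies
\[
\E Z^2\le(1+C\epsilon)(\E Z)^2+C_\epsilon\E Z.
\]
The proposition follows from $\PP(Z>0)\ge(\E Z)^2/\E Z^2$ and \eqref{eq:first}.
\end{proof}

\paragraph{Conclusion.}
Let $\bar n=\lceil\log r^{3/2}\rceil$. By (X1), $\pi D^*(r)$ is at most a constant plus the larger of two quantities: the maximum of $X$ over the sets $\mathbb G_n$, $n_0\le n\le\bar n$, and the supremum of $X$ over a fixed bounded interval. The latter has all exponential moments, and its contribution is negligible.

Let $1\le y\le4\sqrt{\bar n}$. Apply Proposition \ref{prop:up} in block $n$ at height $y+m_{\bar n}-m_n$, and note that $m_{\bar n}-m_n\asymp\bar n-n$. The blocks with $n\ge\bar n/2$ contribute $\Boh(ye^{-\gamma y})$ in total, and the others contribute $\Boh(e^{-c\bar n})$. This proves the upper bound in (b), and hence the upper half of (a). The lower bound in (b) is Proposition \ref{prop:low} for a fixed $\epsilon$ and $\mathcal N=\{\bar n-2\}$, with the height raised by a constant.

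For the lower half of (a), take $y_n=1$ and $\mathcal N=\{\bar n-2-iK:0\le i<q\}$. For large $r$ we obtain
\[
\PP\big(\pi D^*(r)\ge m_{\bar n}-\gamma(qK+2)-L\big)\ge(1+C\epsilon+C_\epsilon/q)^{-1}.
\]
Choosing first $\epsilon$ small and then $q$ large proves (a).

For (c), let $h_n=\pi y(e^{2n/3})$. The integral converges if and only if $\sum h_ne^{-\gamma h_n}$ does. Suppose first that it converges. Then $h_n\to\infty$. Apply Proposition \ref{prop:up} at height $\min(h_{n-1},\sqrt n)-C$. The Borel--Cantelli lemma and (X1) show that the probability in (c) is $0$.

Suppose now that it diverges. The terms of the series are nonincreasing, so $\sum h_{n+1}e^{-\gamma h_{n+1}}$ also diverges along multiples of $K$. It still diverges after we discard the indices with $h_{n+1}>\sqrt n$. Apply Proposition \ref{prop:low} with $y_n=h_{n+1}+L+C$ to the remaining indices in $[n_1,n_2]$. Let $n_2\to\infty$ and then $n_1\to\infty$. The probability in (c) is at least $(1+C\epsilon)^{-1}$. Since $\epsilon$ is arbitrary, it equals $1$.\qed

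\appendix
\section{Proof of the ballot estimates}\label{app}
We prove Lemma \ref{lem:ballot}.

\emph{Proof of (i).} On the gaps of $\cT$, the process $B-\bar B$ consists of independent Brownian bridges, independent of $(B_s)_{s\in\cT}$. A gap with label $j$ has length $\Boh(j^{19})$, and on it $1+d^{\alpha'}\ge cj^{9.6}$. Hence, for $\lambda\ge2$,
\[
\PP(\Xi'>\lambda)\le C\sum_j\exp\big(-c(\lambda+j^{9.6})^2/j^{19}\big).
\]
This decays faster than any power of $\lambda$, which proves (i). The same bound holds if further points are added to $\cT$.

\emph{A curved barrier.} Let $\mathfrak b$ be a Brownian bridge from $0$ to $0$ of length $t\ge1$. Let $\mathfrak l$ be the affine function on $[0,t]$ with end values $\lambda_0,\lambda_1>0$, and let $\phi(s)=(1+\min(s,t-s))^\alpha-1$. We claim that for each fixed $\theta\in\R$,
\begin{equation}\label{eq:curve}
\PP(\mathfrak b\le\mathfrak l+\theta\phi)\asymp\PP(\mathfrak b\le\mathfrak l)=1-e^{-2\lambda_0\lambda_1/t}.
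\end{equation}
By the Cameron--Martin formula, the left side equals
\[
\E\Big[\exp\Big(\theta I-\frac{\theta^2}2\int\phi'^2\Big);\ \mathfrak b\le\mathfrak l\Big],\qquad I=\int(-\mathfrak b)\,|\dif\phi'|.
\]
Conditionally on $\mathfrak b\le\mathfrak l$, the path $-\mathfrak b$ is stochastically dominated by a Brownian excursion $\mathfrak e$ of length $t$. This is the monotonicity of a conditioned bridge in its lower boundary; see \cite{CH}. So $I$ is dominated by $I^*=\int\mathfrak e\,|\dif\phi'|$.

Since $\alpha<\frac12$, both $\int\phi'^2$ and $\int\min(s,t-s)^{1/2}|\dif\phi'|$ are bounded. As $\mathfrak e$ is the norm of a three-dimensional Brownian bridge, $I^*$ has Gaussian tails uniformly in $t$. This gives the upper bound in \eqref{eq:curve} for $\theta>0$ and, by Jensen's inequality, the lower bound for $\theta<0$. The other two bounds are trivial.

\emph{Proof of (ii).} We may assume $t=a'-a\ge1$. Add $a$ and $a'$ to $\cT$. By (i), with probability at least $\frac12$ and independently of the event in (ii), the bridges in the gaps stay below $C+d^\alpha$. The function $d^\alpha$ is concave and $d$ is $1$-Lipschitz. So on the intersection of these two events,
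\[
B_s-B_a\le y+C\lambda'+4\phi(s-a)\quad\text{on }[a,a'],\qquad\lambda'=\lambda+d(a)+d(a').
\]
Condition on $B_{a'}-B_a$, which lies within $\lambda$ of $y$ with probability $\Boh(\lambda t^{-1/2})$. Then apply \eqref{eq:curve} with $\lambda_0=y+C\lambda'$ and $\lambda_1=(C+1)\lambda'$. This proves (ii).

\emph{Proof of (iii).} We have $\PP(y-1\le B_n\le y)\ge cn^{-1/2}$. Take $t=n$, so that $2d^\alpha\le6\phi$ at integer times. Then apply \eqref{eq:curve} with $\theta=-6$, $\lambda_0=y+1$ and $\lambda_1=1$.\qed

\end{document}
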